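\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\re}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Bernstein Numbers of Embeddings of Dominating Mixed Besov Spaces: the Case $2<p<q$, Limiting and Extreme Cases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Bernstein numbers of $id:S^t_{p,p}B((0,1)^d)\to L_q((0,1)^d)$ in the cases left open by V.~K.~Nguyen. For $2<p<q<\infty$ we find the exact order for all admissible $t$ if $q^2\ge 2p(q-1)$, and for all $t$ outside an explicit subinterval of $(0,1/q)$ otherwise. A new regime of low smoothness appears. We also settle all limiting cases of Nguyen's theorem, the case $q=1$, and the case $q=\infty$, $p\le2$.
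\end{abstract}

\section{Introduction}

Let $T$ be a bounded linear operator between Banach spaces $X$ and $Y$. Its Bernstein numbers are
\[
b_n(T)=\sup_{\substack{E\subset X\\ \dim E=n}}\ \inf_{0\ne x\in E}\frac{\|Tx|Y\|}{\|x|X\|},\qquad n\in\N .
\]
They are lower bounds for Gelfand numbers, Kolmogorov numbers and continuous nonlinear widths, and they satisfy $b_n(BTA)\le\|B\|\,b_n(T)\,\|A\|$. Pietsch \cite{Pi} showed that they are neither additive nor multiplicative. For this reason estimates from above are usually borrowed from larger quantities.

For periodic classes of mixed smoothness, Bernstein widths were investigated by Galeev \cite{Ga}. Nguyen \cite{N15} treated the embedding
\begin{equation}\label{id}
id:\ S^t_{p,p}B(\Omega)\to L_q(\Omega),\qquad \Omega=(0,1)^d,
\end{equation}
for $1<q<\infty$; our $p,q$ are his $p_1,p_2$. His upper bounds come from nonlinear widths and from the Weyl numbers computed by Nguyen and Sickel \cite{NS}. They are sharp apart from the limiting values of $t$ and the region $2<p<q<\infty$, which were left open in \cite[Remark 2.4]{N15}. Sobolev spaces were considered afterwards in \cite{N16}. In the uniform norm, the order of the entropy numbers for $d\ge3$ and high smoothness was found only recently by Bilyk, Neumayer and Ullrich \cite{BNU}; see also Malykhin and Temlyakov \cite{MT}. We know of no later progress on the Bernstein numbers of \eqref{id}. Here we estimate them directly, without passing to larger quantities.

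Section \ref{s2} contains the results. The subspaces needed for the lower bounds are constructed in Section \ref{s3}, and the tools for the upper bounds are developed in Section \ref{s4}. Both are applied to \eqref{id} in Section \ref{s5}.

\subsection*{Notation}
Throughout, $d\ge2$, $\log$ is the logarithm to base $2$, and
\[
M=M(n):=(\log n)^{d-1}.
\]
We put $a_+=\max(a,0)$ and write $[a]$ for the integer part of $a$. The symbol $\|\cdot\|_u$ stands for the norm of $\ell_u$ or $L_u$, and $(x_k^*)$ is the non-increasing rearrangement of $(|x_i|)$. The constants $c,C$ and those behind $\lesssim$, $\gtrsim$, $\asymp$ depend only on $d,p,q,t$ and on fixed auxiliary functions. By $\varepsilon_k$ we denote independent random signs and by $g=(g_k)$ a standard Gaussian vector. For the definition of $S^t_{p,p}B(\Omega)$ by restriction from $\re^d$ see \cite[Section 6.1]{N15}.

\section{The main results}\label{s2}

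The embedding \eqref{id} is compact exactly when $t>(\frac1p-\frac1q)_+$. We always assume this, and we abbreviate $b_n=b_n(id)$, $n\ge4$. For $p>2$ and $q\le p$ let
\[
\bar q=\max(q,2),\qquad t^*=\frac{1/\bar q-1/p}{p/2-1}\qquad(t^*=0\text{ if }p=\infty).
\]
The following is known, see \cite[Theorem 2.3, Remark 2.4]{N15}.

\begin{proposition}[Nguyen]\label{known}
Let $1\le p\le\infty$ and $1<q<\infty$. Then $b_n\asymp n^{-\alpha}(\log n)^{(d-1)\beta}$ with
\begin{enumerate}
\item \makebox[5.2cm][l]{$\alpha=t$, $\beta=0$} if $p,q\le2$, $t<\frac1p-\frac12$;
\item \makebox[5.2cm][l]{$\alpha=t$, $\beta=t+\frac12-\frac1p$} if $p\le2$, $t>\frac1p-\frac12$;
\item \makebox[5.2cm][l]{$\alpha=\beta=t+\frac1{\bar q}-\frac1p$} if $p>2$, $q\le p$, $t>t^*$;
\item \makebox[5.2cm][l]{$\alpha=\frac{tp}2$, $\beta=t+\frac12-\frac1p$} if $p>2$, $q\le p$, $t<t^*$.
\end{enumerate}
If $2<p<q<\infty$, then
\begin{equation}\label{old}
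n^{-t}(\log n)^{(d-1)t}\lesssim b_n\lesssim n^{-t}(\log n)^{(d-1)(t+\frac12-\frac1p)}.
\end{equation}
\end{proposition}

We begin with $2<p<q<\infty$. Define $\eta\in(0,1)$ by $\frac1p=\frac\eta2+\frac{1-\eta}q$ and put
\[
t_0=\frac\eta2=\frac{q-p}{p(q-2)},\qquad t_1=\frac1{(2-\eta)p},\qquad t_2=\frac1p-\frac1q+\eta t_1 .
\]
Then $\frac1p-\frac1q<t_0<\frac1p$, $t_1<\frac1p$ and
\begin{equation}\label{means}
(2-\eta)t_1=t_0+\frac{1-\eta}q,\qquad t_0=\eta t_1+(1-\eta)t_2 .
\end{equation}
If $q^2\ge2p(q-1)$, that is, if $t_0\ge\frac1q$, then $t_1\le t_0\le t_2$, and we set $I=\emptyset$. This happens, in particular, for all $q\ge2p-1$. Otherwise $t_2<t_0<t_1<\frac1q$, and we set $I=[t_2,t_1]$.

\begin{theorem}\label{main1}
Let $2<p<q<\infty$, $t>\frac1p-\frac1q$ and $t\notin I$. Then
\[
b_n\asymp n^{-t}(\log n)^{(d-1)t}\cdot
\begin{cases}
1&\text{if } t>t_0,\\
(\log\log n)^{t}&\text{if } t=t_0,\\
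(\log n)^{(d-1)(\frac12-\frac1p)(1-\frac t{t_0})}&\text{if } t<t_0.
\end{cases}
\]
\end{theorem}

One would like to have this formula on $I$ as well. The next theorem shows that this is false in general. For $\gamma\ge0$ let $\beta(\gamma)=t+(\frac12-\frac1p)\frac{\gamma}{\gamma+t}$.

\begin{theorem}\label{main2}
Let $2<p<q<\infty$ and $t\in I$. Put
\[
\underline\gamma=\max\Big\{0,\ t_0-t,\ \eta\Big(\frac1{2p}-t\Big)\Big\},\qquad
\overline\gamma=\eta\Big(\frac1{(2-\eta)p}-t\Big).
\]
Then
\[
\frac{n^{-t}(\log n)^{(d-1)\beta(\underline\gamma)}}{\log\log n}\lesssim b_n\lesssim n^{-t}(\log n)^{(d-1)\beta(\overline\gamma)}\log\log n .
\]
In particular, if $q<2p-2$, then the formula of Theorem \ref{main1} fails for every $t$ in the non-empty interval $[t_0,\frac1{2p})$.
\end{theorem}

Next we consider the limiting values of $t$ and the extreme values of $q$.

\begin{theorem}\label{main3}
{\rm(i)} If $1\le p,q<2$ and $t=\frac1p-\frac12$, then $b_n\asymp n^{-t}$.\\
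{\rm(ii)} If $2<p<\infty$, $1\le q<p$ and $t=t^*$, then
\[
b_n\asymp\Big(\frac{\log n}{n}\Big)^{\frac{tp}2}(\log n)^{(d-1)(t+\frac12-\frac1p)} .
\]
\end{theorem}

\begin{theorem}\label{main4}
{\rm(i)} Parts {\rm(i)--(iv)} of Proposition \ref{known} hold also for $q=1$.\\
{\rm(ii)} If $1\le p\le2$, $q=\infty$ and $t>\frac1p$, then
$b_n\asymp n^{-t}(\log n)^{(d-1)(t+\frac12-\frac1p)+\frac12}$.
\end{theorem}

\begin{remark}
(i) The order of $b_n$ is thus known for all compact embeddings \eqref{id} with $1\le p\le\infty$ and $1\le q<\infty$, except when $2<p<q$ and $t\in I$. We have not been able to determine the order on $I$, nor for $q=\infty$, $p>2$.\\
(ii) The upper bound in \eqref{old} is never sharp. The lower bound is sharp for $t>\max(t_0,t_1)$, but not for $t<\max(t_0,\frac1{2p})$.\\
(iii) The two exponents in Theorem \ref{main2} agree at both ends of $I$. As an example from the interior take $p=4$, $q=5$, $t=\frac1{10}$. Then \eqref{old} confines the exponent of $(\log n)^{d-1}$ to $t+[0,\frac14]$, and Theorem \ref{main2} confines it to $t+[\frac1{100},\frac1{70}]$.
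\end{remark}

Let us describe the proof of Theorems \ref{main1} and \ref{main2}. For the upper bound we test a given subspace with sparse random sums. This gives a multiplicative inequality on a subspace of half the dimension, and we apply that inequality to the reproducing kernel. The lower bound in Theorem \ref{main1} comes from random subspaces of wavelet levels above the natural one. For Theorem \ref{main2} we couple two levels by a sparse random matrix.

\subsection*{Comparison with Weyl and entropy numbers}
For Sobolev spaces of dominating mixed smoothness, Nguyen \cite{N16} found $b_n\asymp\min(x_n,e_n)$ in all non-limiting cases with $1<p,q<\infty$. Here $x_n$ and $e_n$ are the Weyl and entropy numbers. For \eqref{id} with $2<p<q<\infty$ one has $x_n\asymp(n/M)^{-t+1/p-1/q}$ by \cite{NS}, and $e_n\gtrsim n^{-t}M^{t+1/2-1/p}$ by the usual volume comparison on one wavelet level. Hence Theorems \ref{main1} and \ref{main2} give $b_n/\min(x_n,e_n)\to0$ for every admissible $t$.

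\section{Subspaces of finite-dimensional spaces}\label{s3}

In this section the scalars are real. Let $N$ be a seminorm on $\re^D$ with $N\le\Lambda\|\cdot\|_2$, and let $G$ be a standard Gaussian $D\times m$ matrix. The Chevet--Gordon inequalities \cite{Go} state that
\begin{equation}\label{gordon}
\E N(g)-\Lambda\sqrt m\le\E\inf_{\|y\|_2=1}N(Gy)\le\E\sup_{\|y\|_2=1}N(Gy)\le\E N(g)+\Lambda\sqrt m .
\end{equation}
The first two lemmas are variants of the classical results of Dvoretzky--Milman and Kashin.

\begin{lemma}\label{gauss}
Let $2<p<\infty$ and $1\le m\le D/4$. There is an $m$-dimensional subspace of $\re^D$ each of whose elements splits as $\lambda=\lambda'+\lambda''$ with
\[
|\lambda'_i|\le|\lambda_i|\ \text{ for all } i,\qquad \|\lambda'\|_2\lesssim(m/D)^{\frac12}\|\lambda\|_2,\qquad\|\lambda''\|_p\lesssim D^{\frac1p-\frac12}\|\lambda\|_2 .
\]
\end{lemma}

\begin{proof}
Let $N(\lambda)$ be the minimum of $(D/m)^{1/2}\|\lambda'\|_2+D^{1/2-1/p}\|\lambda''\|_p$ over all splittings. By \eqref{gordon} we have $\E\sup N(Gy)\lesssim\sqrt D\lesssim\E\inf\|Gy\|_2$. Hence for some realization $G$ is injective and $N\lesssim\|\cdot\|_2$ on its range. Finally, move $\lambda'_i$ to the nearest point of the segment between $0$ and $\lambda_i$. This increases neither $|\lambda_i'|$ nor $|\lambda_i''|$.
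\end{proof}

\begin{lemma}\label{kashin}
Let $2<u<\infty$, and let $f_1,\dots,f_m$ be orthonormal in $L_2(\Omega)$ with $\|\sum_kf_k^2\|_{u/2}\le Am$. Then their span has a subspace of dimension at least $m/2$ on which $\|f\|_2\le C(u,A)\|f\|_1$.
\end{lemma}

\begin{proof}
By the low $M^*$-estimate \cite{PT}, for every norm $N$ on $\re^m$ there is a subspace of dimension at least $m/2$ on which $\|y\|_2\le Cm^{-1/2}\,\E N^*(g)\,N(y)$, where $N^*$ is the dual norm. Take $N(y)=\|\sum y_kf_k\|_{u'}$ with $\frac1u+\frac1{u'}=1$. Then $\E N^*(g)\le\E\|\sum g_kf_k\|_u\le C_u\sqrt{Am}$. It remains to use $\|f\|_{u'}\le\|f\|_1^{1-2/u}\|f\|_2^{2/u}$.
\end{proof}

Sparse random matrices have been used to obtain restricted isometries of $\ell_p$, see \cite{AGR}. We need the following estimate.

\begin{lemma}\label{sparse}
Let $2<p<q<\infty$, and let $h\le m$ be natural numbers with $r:=\lceil h^{p-2}\rceil\ge96$. Put
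\[
\|y\|_*=\max\big\{(h/m)^{\frac12}\|y\|_2,\ (h/m)^{\frac1q}\|y\|_q\big\}.
\]
There are an $rm\times m$ matrix $W$ and a subspace of $\re^m$ of dimension at least $m/2$ on which
\[
\|Wy\|_2^2\ge\tfrac12\,rh\|y\|_2^2,\qquad\|Wy\|_p\lesssim(rm)^{\frac1p}(\log h)\,\|y\|_* .
\]
\end{lemma}

\begin{proof}
Let the rows of $W$ be independent copies of $w=\sum_{l=1}^h\varepsilon_le_{i_l}$, where the $i_l$ are independent and uniform in $\{1,\dots,m\}$.

{\it Step 1.} We have $\E ww^\top=\frac hm\mathrm{Id}$ and $\E\|w\|_2^4\le3h^2$. So the squared Hilbert--Schmidt norm of $W^\top W-rh\,\mathrm{Id}$ has expectation at most $3rmh^2$. With probability at least $\frac34$, at most $48m/r\le m/2$ eigenvalues of $W^\top W$ are therefore smaller than $rh/2$. This gives the subspace and the first inequality.

{\it Step 2.} Let $y\in\{0,\pm1\}^m$ have $k\ge1$ non-zero entries and put $v=hk/m$. Then $Z=\langle w,y\rangle$ is a sum of $S\le h$ random signs, where $S$ is binomial with mean $v$. The variable $X=|Z|^p/(4h^{p-1})$ satisfies $X\le Z^2/(4h)$. Hoeffding's inequality, applied conditionally on $S$, yields
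\[
\E e^X\le1+\E Xe^X\le1+Ch^{1-p}\,\E S^{p/2}\le\exp\big(C'h^{1-p}(v+v^{p/2})\big).
\]
By independence of the rows and Markov's inequality, outside an event of probability at most $(8em/k)^{-k}$ we have
\begin{equation}\label{flat}
\|Wy\|_p^p\lesssim rm(v+v^{p/2})+h^{p-1}k\log\frac{8em}k\lesssim rm\Big(v\log\frac{8eh}v+v^{p/2}\Big).
\end{equation}
There are at most $(2em/k)^k$ such vectors. Thus \eqref{flat} holds for all $k$ and $y$ with probability at least $1-\sum_k4^{-k}=\frac23$. Fix $W$ with this property and that of Step 1.

{\it Step 3.} Let $\|y\|_*\le1$. Then $y_k^*\le\min(v^{-1/2},v^{-1/q})$ with $v=hk/m$. For $k=1,2,4,\dots$, $k\le m$, collect the entries whose rank in the rearrangement lies in $[k,2k)$. This part of $y$ is $y^*_k$ times a convex combination of vectors from Step 2. Summing over the corresponding geometric progression of values $v\le h$, we get
\[
\|Wy\|_p\lesssim(rm)^{\frac1p}\sum_v\min(v^{-\frac12},v^{-\frac1q})\Big(v^{\frac1p}\log^{\frac1p}\frac{8eh}v+v^{\frac12}\Big)\lesssim(rm)^{\frac1p}\log h.\qedhere
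\]
\end{proof}

\section{Hilbert norms on subspaces of $\ell_p$}\label{s4}

Now the scalars may be real or complex. Let $2<p<q<\infty$ and let $\eta$ be as in Section \ref{s2}. If $F\subset\ell_p$ is a finite-dimensional space with a Hilbert norm $\|\cdot\|_H$ and an orthonormal basis $(x^k)$, we put
\begin{equation}\label{sigma}
\sigma_i=\sup\{|x_i|:\ x\in F,\ \|x\|_H\le1\}=\Big(\sum_k|x_i^k|^2\Big)^{1/2}.
\end{equation}

\begin{proposition}\label{mult}
Let $E\subset\ell_p$, $\dim E=2n$, and let $T:E\to L_q$ be linear with $\|Tx\|_q\ge b\|x\|_p$ for some $b>0$. Then there is a subspace $F\subset E$, $\dim F\ge n$, with a Hilbert norm such that
\begin{equation}\label{three}
\|x\|_H\le\|Tx\|_q,\qquad b\|x\|_p\le C_0\|x\|_H^\eta\|Tx\|_q^{1-\eta}\quad(x\in F),\qquad b\|\sigma\|_p\le C_0\sqrt n .
\end{equation}
The constant $C_0$ depends only on $p$ and $q$.
\end{proposition}

\begin{proof}
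{\it Step 1.} By Lewis' theorem \cite{Le}, $T(E)$ has a basis $f_1,\dots,f_{2n}$ such that
\[
\int f_k\overline{f_l}\,\Phi^{q-2}=\delta_{kl},\qquad\text{where }\ \Phi=\Big(\frac1{2n}\sum_k|f_k|^2\Big)^{1/2},\quad\|\Phi\|_q=1 .
\]
(Over either field one maximizes the modulus of the determinant of the basis subject to $\|\Phi\|_q=1$.) Put $\|x\|_H^2=\int|Tx|^2\Phi^{q-2}$. H\"older's inequality gives the first estimate in \eqref{three}. By Bessel's inequality every orthonormal system $(x^k)$ in $E$ satisfies
\begin{equation}\label{bessel}
\sum_k|Tx^k|^2\le2n\,\Phi^2,\qquad\text{and hence}\qquad\tau_k:=\|Tx^k\|_q\le(2n)^{\frac12-\frac1q}.
\end{equation}

{\it Step 2.} Let $x^1,\dots,x^n$ be orthonormal. Take independent symmetric random variables $\xi_k$ with $|\xi_k|=\tau_k^{-q/(q-2)}$ with probability $\tau_k^{2q/(q-2)}/(2n)\le1$, and $\xi_k=0$ otherwise. Since $q(p-2)/(q-2)=p(1-\eta)$, we have
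\[
\E\xi_k^2=\tau_k^q\,\E|\xi_k|^q=\tau_k^{p(1-\eta)}\,\E|\xi_k|^p=\frac1{2n}.
\]
Let $z=\sum\xi_kx^k$. Rosenthal's inequality \cite{Ro} states that
\[
\E\Big|\sum\xi_ka_k\Big|^q\lesssim\Big(\sum\E|\xi_ka_k|^2\Big)^{q/2}+\sum\E|\xi_ka_k|^q
\]
for all scalars $a_k$. We apply it pointwise, integrate, and obtain $\E\|Tz\|_q^q\lesssim1$ from \eqref{bessel}. On the other hand, conditioning on the $|\xi_k|$ and using $p\ge2$, we see that $\E|\sum\xi_ka_k|^p\ge\sum\E|\xi_ka_k|^p$. Therefore
\begin{equation}\label{avg}
\frac1{2n}\sum_{k=1}^n\Big(\frac{b\|x^k\|_p}{\tau_k^{1-\eta}}\Big)^p\le b^p\,\E\|z\|_p^p\le\E\|Tz\|_q^p\le C^p .
\end{equation}

{\it Step 3.} Choose a maximal orthonormal system of vectors with $b\|x\|_p>2C\|Tx\|_q^{1-\eta}$. By \eqref{avg} it has fewer than $n$ elements. The second estimate in \eqref{three} holds on its orthogonal complement $F$. Finally, let $z=\sum\varepsilon_kx^k$ for an orthonormal basis $(x^k)$ of $F$. Khintchine's inequality and \eqref{bessel} give $b^p\|\sigma\|_p^p\le b^p\,\E\|z\|_p^p\le\E\|Tz\|_q^p\lesssim n^{p/2}$.
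\end{proof}

The next lemma turns a multiplicative inequality into a bound for $\sigma$. Put
\[
\omega=\frac{p(2-\eta)}\eta,\qquad\kappa=\frac{p(2-\eta)}{1-\eta}.
\]

\begin{lemma}\label{major}
Let $\delta_1\ge\delta_2\ge\dots>0$, and let $F\subset\ell_p$ be a finite-dimensional space with a Hilbert norm such that $\|x\|_p\le A\|x\|_H^\eta\|(\delta_ix_i)\|_p^{1-\eta}$ on $F$. Then
\[
\sum_{j\le k}(\sigma_j^*)^\kappa\le A^{\kappa/\eta}\sum_{j\le k}\delta_j^\omega,\qquad k\in\N.
\]
\end{lemma}

\begin{proof}
After rescaling the Hilbert norm we may assume $A=1$. Let $K_{ij}=\sum_lx_i^l\overline{x_j^l}$ be the reproducing kernel of $F$. Its $j$-th column belongs to $F$ and has Hilbert norm $\sigma_j$. The sequence $m_j=\sum_i|K_{ij}|^p$ is summable, and $m_j\ge K_{jj}^p=\sigma_j^{2p}$. Applied to the $j$-th column, the hypothesis gives $m_j\le m_j^{\eta/2}(\sum_i\delta_i^p|K_{ij}|^p)^{1-\eta}$, that is,
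\[
m_j^\rho\le\sum_i\delta_i^p|K_{ij}|^p,\qquad\rho=\frac\kappa{2p}>1 .
\]
Let $S$ carry the $k$ largest $m_j$ and put $c_i=\sum_{j\in S}|K_{ij}|^p$. Then $\sum_ic_i=\sum_{j\le k}m_j^*$. Moreover $c_i\le m_i$, because $|K_{ij}|=|K_{ji}|$. So $\sum_{i\le l}c_i\le\sum_{j\le\min(k,l)}m_j^*$ for all $l$, and summation by parts yields
\[
\sum_{j\le k}(m_j^*)^\rho\le\sum_i\delta_i^pc_i\le\sum_{j\le k}\delta_j^pm_j^* .
\]
The exponent conjugate to $\rho$ is $\omega/p$. By H\"older's inequality $\sum_{j\le k}(m_j^*)^\rho\le\sum_{j\le k}\delta_j^\omega$. Since $\sigma_j^\kappa\le m_j^\rho$, the lemma follows.
\end{proof}

\section{Bernstein numbers of dominating mixed Besov spaces}\label{s5}

\subsection{Wavelets}

Let $\Psi_{\bar\nu,\bar m}$, $\bar\nu\in\N_0^d$, $\bar m\in\mathbb Z^d$, be a real, compactly supported and sufficiently smooth tensor product wavelet system, normalized as in \cite[Section 6.1]{N15}. The level of $\Psi_{\bar\nu,\bar m}$ is $\nu_1+\dots+\nu_d$. We enumerate the wavelets whose support meets $\Omega$ as $\Psi_1,\Psi_2,\dots$ with non-decreasing levels $\mu(i)$, and put $\nabla_\mu=\{i:\mu(i)=\mu\}$. Then
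\[
|\nabla_\mu|\asymp2^\mu(\mu+1)^{d-1},\qquad2^{\mu(i)}\asymp i\,(\log2i)^{1-d},\qquad\|\Psi_i\|_u\asymp2^{-\mu(i)/u}\quad(1\le u\le\infty).
\]
The functions $2^{\mu(i)/2}\Psi_i$ are orthonormal in $L_2(\re^d)$ and supported in a fixed cube. Each point lies in at most $C(\mu+1)^{d-1}$ supports of level $\mu$. For large $\mu$ there are $D_\mu\asymp2^\mu\mu^{d-1}$ wavelets of level $\mu$ supported in $\Omega$; we call them interior. For $f=\sum\lambda_i\Psi_i$ we write
\[
f_\mu=\sum_{i\in\nabla_\mu}\lambda_i\Psi_i,\qquad\tn f=\big\|\big(2^{\mu(i)(t-\frac1p)}\lambda_i\big)_i\big\|_p .
\]
We use the following known facts.
\begin{enumerate}
\item $\|f|S^t_{p,p}B(\re^d)\|\asymp\tn f$, and $\|f\|_u\asymp\|(\sum|\lambda_i\Psi_i|^2)^{1/2}\|_u$ for $1<u<\infty$. This follows from \cite[Theorem 2.12]{Vy} and Khintchine's inequality.
\item $S^{1/p-1/q}_{p,p}B(\re^d)\hookrightarrow L_q(\re^d)$ for $1\le p<q<\infty$, see \cite{HV}.
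\item There is a bounded linear extension operator $S^t_{p,p}B(\Omega)\to S^t_{p,p}B(\re^d)$, see \cite{NS} and \cite[Section 6.4]{N15}.
\end{enumerate}
For $2\le u<\infty$, (i) implies
\begin{gather}
\sum_i2^{-\mu(i)}|\lambda_i|^u\lesssim\sum_\mu\|f_\mu\|_u^u\lesssim\|f\|_u^u,\label{lp1}\\
\|f_\mu\|_u\lesssim(\mu+1)^{(d-1)(\frac12-\frac1u)}2^{-\frac\mu u}\|(\lambda_i)_{i\in\nabla_\mu}\|_u .\label{lp2}
\end{gather}
By (i) and (iii), $id$ factors through the operator
\[
T=T_t:\ \ell_p\to L_q(\re^d),\qquad Tx=\sum_i2^{-\mu(i)(t-\frac1p)}x_i\Psi_i ,
\]
so that $b_n\lesssim b_n(T)$. Conversely, suppose that $b\tn f\le\|f\|_q$ on an $n$-dimensional real space of combinations of interior wavelets. Complexifying this space gives $b_n\gtrsim b$. All our rates change only by a constant factor when $n$ is multiplied by a constant. So we may take $n$ large and work with subspaces of dimension $\asymp n$.

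\subsection{Upper bounds for $2<p<q<\infty$}

\begin{lemma}\label{fund}
Let $2<p<q<\infty$ and $\frac1p-\frac1q<t<\frac1p$. If $S\subset\N$ has at most $k$ elements, then
\[
\Big\|\sum_{i\in S}|Te_i|^2\Big\|_{q/2}\lesssim\varphi(k)^2,\qquad\varphi(k):=k^{\frac1p-t}(\log2k)^{(d-1)(t+\frac12-\frac1p)} .
\]
\end{lemma}

\begin{proof}
The function $\sum_{i\in S\cap\nabla_\mu}\Psi_i^2$ is bounded by $C(\mu+1)^{d-1}$, and its integral is at most $2^{-\mu}\min(k,|\nabla_\mu|)$. So the left-hand side is
\[
\lesssim\sum_\mu2^{2\mu(\frac1p-t)}(\mu+1)^{d-1}\min\big(1,k/|\nabla_\mu|\big)^{\frac2q}.
\]
Because $0<\frac1p-t<\frac1q$, this sum is comparable to a term with $|\nabla_\mu|\asymp k$.
\end{proof}

\begin{proposition}\label{upper}
Let $2<p<q<\infty$ and $\gamma=\max\{t_0-t,\eta(t_1-t)\}$. Then
\[
(n/M)^t\,b_n(T)\lesssim
\begin{cases}
1&\text{if }\gamma<0,\\
(\log\log n)^{t_0}&\text{if }\gamma=0,\\
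M^{(\frac12-\frac1p)\frac\gamma{\gamma+t}}&\text{if }\gamma>0,\ t\ne t_2 .
\end{cases}
\]
If $\gamma>0$ and $t=t_2$, the last bound holds with an additional factor $\log\log n$.
\end{proposition}

\begin{proof}
{\it Step 1. Reductions.} If $t\ge\frac1p$, fix $t'$ with $\max(t_0,t_1)<t'<\frac1p$. Then $T_t$ is $T_{t'}$ composed with an injective diagonal operator. On sequences with $x_1=\dots=x_n=0$ this operator has norm $\lesssim(n/M)^{t'-t}$. Hence $b_{2n}(T_t)\lesssim(n/M)^{t'-t}b_n(T_{t'})$, and it suffices to treat $t<\frac1p$.

Suppose that $\|Tx\|_q\ge b\|x\|_p$, $b>0$, on a space of dimension $3n$. We have to estimate $B:=(n/M)^tb$. Pass to a subspace of dimension $2n$ on which $x_1=\dots=x_n=0$. Let $F$ and $\sigma$ be given by Proposition \ref{mult}.

{\it Step 2. The dimension of $F$.} Let $z=\sum\varepsilon_kx^k$ for an orthonormal basis of $F$. Then
\[
n\le\|z\|_H^2\le\|Tz\|_q^2\lesssim\Big\|\sum_i|z_i|^2|Te_i|^2\Big\|_{q/2}.
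\]
Take the $L_{q/2}$-norm with respect to the signs. The inequalities of Minkowski and Khintchine give $n\lesssim\|\sum_i\sigma_i^2|Te_i|^2\|_{q/2}$. We group the indices according to the rank of $\sigma_i$ and use Lemma \ref{fund}. The result is
\begin{equation}\label{one}
1\lesssim\sum_{l\ge-1}u_l^2,\qquad u_{-1}=\frac{\sigma_1^*\,\varphi(n)}{\sqrt n},\qquad u_l=\frac{\sigma_{2^ln}^*\,\varphi(2^ln)}{\sqrt n}\quad(l\ge0).
\end{equation}
Choose $L\in\N$ with $2^{L(\gamma_++t)}\asymp M^{\frac12-\frac1p}$. Then $L\asymp\log\log n$.

{\it Step 3. The terms with $l>L$.} The last estimate in \eqref{three} gives $\sigma_k^*\lesssim b^{-1}n^{1/2}k^{-1/p}$. Hence $u_l\lesssim B^{-1}M^{\frac12-\frac1p}\,2^{-lt}(1+l/\log n)^C$ for $l\ge0$, and
\begin{equation}\label{tail}
\sum_{l>L}u_l^2\lesssim\big(2^{L\gamma_+}/B\big)^2 .
\end{equation}

{\it Step 4. The terms with $l\le L$.} Let $s=t-\frac1p+\frac1q$. By facts (i) and (ii) we have $\|Tx\|_q\lesssim\|(2^{-s\mu(i)}x_i)\|_p$. In view of \eqref{three}, Lemma \ref{major} applies to the coordinates $i=n+j$, with $\delta_j=2^{-s\mu(n+j)}$ and $A=C/b$. For $j\le2^Ln$ we have $\delta_j\asymp((n+j)/M)^{-s}$. With $a=b^{-1/\eta}(n/M)^{-s(1-\eta)/\eta}$ we obtain
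\[
\sigma_1^*\lesssim a,\qquad\sum_{k=0}^l2^k(\sigma^*_{2^kn})^\kappa\le\frac2n\sum_{j\le2^ln}(\sigma_j^*)^\kappa\lesssim a^\kappa\sum_{k=0}^l2^{k(1-s\omega)}\quad(0\le l\le L).
\]
The definitions of the parameters give
\[
\frac{s(1-\eta)}\eta+t+\frac12-\frac1p=\frac t\eta,\qquad\frac1p-\frac1\kappa=t_1,\qquad1-s\omega=\omega(t_2-t).
\]
The first identity shows that $a\varphi(n)/\sqrt n\asymp B^{-1/\eta}$. Thus $u_{-1}\lesssim B^{-1/\eta}$ and
\begin{equation}\label{head}
\sum_{k=0}^l\big(2^{k(t-t_1)}u_k\big)^\kappa\lesssim B^{-\kappa/\eta}\sum_{k=0}^l2^{k\omega(t_2-t)},\qquad0\le l\le L .
\end{equation}

{\it Step 5. Conclusion.} By \eqref{means},
\begin{equation}\label{gam}
\gamma=\eta(t_1-t)+(1-\eta)(t_2-t)_+ .
\end{equation}
Let $t\ne t_2$. Then \eqref{head} implies $u_l\lesssim(2^{l\gamma}/B)^{1/\eta}$ for $l\le L$. Together with \eqref{one} and \eqref{tail} this gives
\[
B\lesssim\Big(\sum_{l=0}^L2^{2l\gamma/\eta}\Big)^{\eta/2}+2^{L\gamma_+},
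\]
which is the assertion. If $t=t_2$, the bound for $u_l$, $l\ge0$, acquires a factor $(l+1)^{1/\kappa}$. This has no effect if $\gamma<0$, and it costs at most a factor $L$ if $\gamma>0$. If $t=t_2$ and $\gamma=0$, then also $t=t_1$, and \eqref{head} reads $\sum_{k=0}^Lu_k^\kappa\lesssim LB^{-\kappa/\eta}$. Since $\kappa>2$, H\"older's inequality yields $\sum_{k=0}^Lu_k^2\lesssim LB^{-2/\eta}$. So again $B\lesssim L^{\eta/2}$.
\end{proof}

\subsection{Lower bounds for $2<p<q<\infty$}

\begin{proposition}\label{lower}
Let $2<p<q<\infty$ and $B_n=(n/M)^tb_n$. Then $B_n\gtrsim1$, and
\begin{enumerate}
\item $B_n\gtrsim M^{(\frac12-\frac1p)(1-\frac t{t_0})}$ if $t<t_0$;
\item $B_n\gtrsim(\log\log n)^t$ if $t=t_0$;
\item $B_n\gtrsim M^{(\frac12-\frac1p)\frac\gamma{\gamma+t}}/\log\log n$ if $\gamma:=\eta(\frac1{2p}-t)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\it Step 1. One level.} Put $R=M^{(\frac12-\frac1p)/t_0}$. Let $\sqrt n\le m\le n$, and let $\mu$ be a level such that $r=D_\mu/m$ satisfies $4\le r\lesssim R$. Then $2^\mu\asymp rm/M$. Let $E_\mu$ consist of the combinations $f$ of interior wavelets of level $\mu$ whose coefficient vector $\lambda$ lies in the $m$-dimensional space of Lemma \ref{gauss}. H\"older's inequality and \eqref{lp1} give
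\begin{align*}
\tn f&\le2^{\mu(t-\frac1p)}\big(\|\lambda'\|_2^\eta\|\lambda\|_q^{1-\eta}+\|\lambda''\|_p\big)\\
&\lesssim2^{\mu t}\big(r^{-t_0}\|f\|_2^\eta\|f\|_q^{1-\eta}+M^{\frac1p-\frac12}\|f\|_2\big).
\end{align*}
Since $M^{\frac1p-\frac12}\lesssim r^{-t_0}$ and $\|f\|_2\le\|f\|_q$, we arrive at
\begin{equation}\label{level}
\tn f\lesssim(m/M)^t\,r^{t-t_0}\,\|f\|_2^\eta\|f\|_q^{1-\eta},\qquad f\in E_\mu .
\end{equation}
Take $m=n$. The choice $r\asymp1$ gives $B_n\gtrsim1$, and $r\asymp R$ gives (i).

{\it Step 2. Proof of (ii).} Let $K=[\log R]\asymp\log\log n$ and $m=\lceil n/K\rceil$. There are $K$ consecutive levels with $4\le r\lesssim R$. The sum of the corresponding spaces $E_\mu$ has dimension at least $n$. On this sum \eqref{level}, H\"older's inequality and \eqref{lp1} yield
\[
\tn f\lesssim(m/M)^t\Big(\sum_\mu\|f_\mu\|_2^2\Big)^{\frac\eta2}\Big(\sum_\mu\|f_\mu\|_q^q\Big)^{\frac{1-\eta}q}\lesssim\Big(\frac n{KM}\Big)^t\|f\|_q .
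\]

{\it Step 3. Proof of (iii).} Apply Lemma \ref{sparse} with $m=2n$ and $h=[M^{1/(2p(\gamma+t))}]$, so that now $r=\lceil h^{p-2}\rceil$. Choose $m$ interior wavelets $\Psi_i'$ of a level $J$ with $2^J\asymp m/M$. Choose $rm$ interior wavelets $\Psi_j''$ of a level $\mu>J$ with $2^\mu\asymp rm/M$. For $y$ in the subspace of that lemma put
\[
f=(h/M)^{\frac1q}\sum_iy_i\Psi_i'+M^{-\frac12}\sum_j(Wy)_j\Psi_j'' .
\]
The first sum gives $\|f\|_q\gtrsim(h/m)^{1/q}\|y\|_q$ by \eqref{lp1}. The second gives $\|f\|_q\ge\|f\|_2\gtrsim(h/m)^{1/2}\|y\|_2$. Thus $\|y\|_*\lesssim\|f\|_q$. Since $\|y\|_p\le(m/h)^{1/p}\|y\|_*$, we conclude that
\[
\tn f\lesssim(n/M)^t\Big((M/h)^{\frac1p-\frac1q}+r^tM^{\frac1p-\frac12}\log h\Big)\|f\|_q .
\]
Note that $\frac1{2p}-\gamma-t=\frac{1-\eta}\eta\gamma$ and $\frac{1-\eta}\eta(\frac1p-\frac1q)=\frac12-\frac1p$. By the choice of $h$, both $(M/h)^{\frac1p-\frac1q}$ and $r^tM^{\frac1p-\frac12}$ are therefore of order $M^{-(\frac12-\frac1p)\frac\gamma{\gamma+t}}$.
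\end{proof}

\subsection{Proof of Theorems \ref{main1} and \ref{main2}}

Let $\gamma$ be as in Proposition \ref{upper}. Suppose that $t\notin I$. If $t>t_0$, then also $t>t_1$, so $\gamma<0$. If $t\le t_0$, then $t\le t_2$, with equality only if $t=t_0$. In this case $\gamma=t_0-t$ by \eqref{gam} and \eqref{means}. Propositions \ref{upper} and \ref{lower} now give matching bounds, and Theorem \ref{main1} follows.

If $t\in I$, then $\gamma=\overline\gamma\ge0$, and the same propositions give the two estimates of Theorem \ref{main2}. Finally, $q<2p-2$ is equivalent to $t_0<\frac1{2p}$. Since $\frac1{2p}<t_1$, the interval $[t_0,\frac1{2p})$ then lies in $I$, and $\underline\gamma>0$ on it. \qed

\subsection{Proof of Theorem \ref{main3}}

{\it Step 1. Upper bound in (i).} Let $p\le2$ and $\|Tx\|_q\ge b\|x\|_p$ on an $n$-dimensional space $E\subset\ell_p$. Take a basis $(x^k)$ of $E$ which is orthonormal in $\ell_2$. The numbers \eqref{sigma} satisfy $\sigma_i\le1$ and $\sum\sigma_i^2=n$. Hence $z=\sum g_kx^k$ has $\E\|z\|_p^p\gtrsim\sum\sigma_i^p\ge n$, and
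\begin{equation}\label{small}
b\,n^{1/p}\lesssim\big(\E\|Tz\|_q^2\big)^{1/2}.
\end{equation}
In case (i) we have $\|Tz\|_q\lesssim\|Tz\|_2=\|z\|_2$. Therefore $b\lesssim n^{1/2-1/p}=n^{-t}$.

{\it Step 2. Lower bound in (i).} Take $\asymp2^\mu\asymp n$ interior wavelets with the same $\bar\nu$, of level $\mu$. For $p\le2$ and any $t$ we have $\tn f\lesssim n^t\|f\|_2$ on their span. By Lemma \ref{kashin} we may replace $\|f\|_2$ by $\|f\|_1$ on a subspace of half the dimension.

{\it Step 3. Upper bound in (ii).} We may assume $q=\bar q$. Then $\theta:=tp\in(0,1]$ satisfies $\frac1q=\frac\theta2+\frac{1-\theta}p$. Let $f=Tx$. By \eqref{lp2} there is $N\asymp\log n$ with $\|\sum_{\mu>N}f_\mu\|_q\le\|x\|_p/n$. Put
\[
\|x\|_H^2=\sum_{\mu(i)\le N}2^{-\mu(i)}|x_i|^2=\sum_{\mu\le N}2^{-2\mu(1-\theta)/p}\|f_\mu\|_2^2 .
\]
We claim that
\begin{equation}\label{gn}
\Big\|\sum_{\mu\le N}f_\mu\Big\|_q\lesssim\|x\|_H^\theta\big(M^{\frac12-\frac1p}\|x\|_p\big)^{1-\theta}.
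\end{equation}
For $\theta=1$ this follows from orthogonality. For $\theta<1$ we use a pointwise argument due to Oru, see \cite{BM}. Let $U=\max_{\mu\le N}2^{-\mu(1-\theta)/p}|f_\mu|$ and $V=\max_{\mu\le N}2^{\mu\theta/p}|f_\mu|$. Then
\[
\sum_{\mu\le N}|f_\mu|\le\sum_\mu\min\big(2^{\mu(1-\theta)/p}U,\ 2^{-\mu\theta/p}V\big)\lesssim U^\theta V^{1-\theta}.
\]
Moreover $\|U\|_2\le\|x\|_H$, and $\|V\|_p\lesssim M^{1/2-1/p}\|x\|_p$ by \eqref{lp2}. H\"older's inequality proves \eqref{gn}.

Now let $\|Tx\|_q\ge b\|x\|_p$ on an $n$-dimensional space $E$. We may assume $b\ge2/n$. Then \eqref{gn} gives $\|x\|_p\lesssim\Lambda\|x\|_H$ on $E$, where $\Lambda^\theta=M^{(1/2-1/p)(1-\theta)}/b$. So $\|\cdot\|_H$ is a Hilbert norm on $E$ with $\sigma_i\lesssim\Lambda$, and
\[
n=\sum_{\mu(i)\le N}2^{-\mu(i)}\sigma_i^2\lesssim\Lambda^2M\log n .
\]
This means $b\lesssim(n^{-1}\log n)^{\theta/2}M^{t+1/2-1/p}$.

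{\it Step 4. Localized subspaces.} Let $2<p<\infty$ and $t>0$. Let $k\asymp\log n$ and $0\le a\le\log n$ be integers, and put $\mu=a+k$. Cut $\Omega$ into $2^a$ equal slabs orthogonal to the first axis. Each slab contains the supports of $D=[c2^kk^{d-1}]$ wavelets of level $\mu$, and $2^\mu\asymp2^aD/M$. Lemma \ref{gauss} with $m=[D^{2/p}]$ gives an $m$-dimensional space $E_{\mu,l}$ of functions supported in the $l$-th slab whose coefficients satisfy $\|\lambda\|_p\lesssim D^{1/p-1/2}\|\lambda\|_2$. Together with \eqref{lp2} this yields
\begin{equation}\label{slab}
\tn f\lesssim2^{\mu t}(2^a/M)^{\frac12-\frac1p}\|f\|_2,\qquad\|f\|_p\lesssim2^{a(\frac12-\frac1p)}\|f\|_2,\qquad f\in E_{\mu,l}.
\end{equation}
Let $(h_j)$ be the union of $L_2$-orthonormal bases of the $2^a$ spaces $E_{\mu,l}$. The slabs are disjoint, so the second estimate gives
\begin{equation}\label{square}
\Big\|\sum_jh_j^2\Big\|_{p/2}\lesssim2^{\frac{2a}p}\,m\,2^{a(1-\frac2p)}=2^am=\dim\bigoplus_lE_{\mu,l}.
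\end{equation}

{\it Step 5. Lower bound in (ii).} On $E_{\mu,l}$ we have $\|f\|_2\le2^{-a(1/2-1/\bar q)}\|f\|_{\bar q}$. For $t=t^*$ we also have $t+\frac1{\bar q}-\frac1p=\frac{tp}2$. Thus \eqref{slab} implies
\[
\tn f\lesssim(2^am)^{\frac{tp}2}M^{-(t+\frac12-\frac1p)}\|f\|_{\bar q},\qquad f\in E_{\mu,l}.
\]
Let $k$ run through the multiples of $\lceil2p/(p-2)\rceil$ between $\frac14\log n$ and $\frac12\log n$, and put
\[
a=\Big[\log\frac n{M^{2/p}\log n}-\frac{2k}p\Big].
\]
Then $2^am\asymp n/\log n$, and the levels $\mu=a+k$ are distinct. So the sum $E$ of all the spaces $E_{\mu,l}$ is orthogonal and has dimension $\asymp n$. Let $f=\sum f_{\mu,l}\in E$. Using $p\ge\bar q$, the disjointness of the slabs and \eqref{lp1}, we find
\[
\tn f\le\Big(\sum_{\mu,l}\tn{f_{\mu,l}}^{\bar q}\Big)^{1/\bar q}\lesssim\Big(\frac n{\log n}\Big)^{\frac{tp}2}M^{-(t+\frac12-\frac1p)}\|f\|_{\bar q}.
\]
This settles $q\ge2$. For $q<2$ we sum \eqref{square} over the levels and apply Lemma \ref{kashin} to $E$ with $u=p$. \qed

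\subsection{Proof of Theorem \ref{main4}}

{\it Step 1. The case $q=1$.} The upper bounds follow from Proposition \ref{known} with $q>1$ close to $1$. The lower bound in case (i) of that proposition was obtained in Step 2 above. In cases (ii) and (iii) take all interior wavelets of a level with $D_\mu\asymp n$. On their span
\[
\tn f\lesssim(n/M)^{t+\frac12-\frac1p}\,n^{(\frac1p-\frac12)_+}\|f\|_2,
\]
and Lemma \ref{kashin} applies because $2^\mu\sum_{i\in\nabla_\mu}\Psi_i^2\lesssim D_\mu$. In case (iv) take $a=0$ and $D\asymp n^{p/2}$ in Step 4 above. Then \eqref{slab} reads $\tn f\lesssim n^{tp/2}M^{-(t+1/2-1/p)}\|f\|_2$, and Lemma \ref{kashin} applies by \eqref{square}.

{\it Step 2. Upper bound for $q=\infty$.} Suppose that at most $2^{C\mu}$ functions $h_k$ on a fixed cube have Lipschitz constants at most $2^{C\mu}$ and satisfy $\sum|h_k|^2\lesssim\mu^{d-1}$. The Gaussian maximal inequality on a grid of $2^{C'\mu}$ points gives
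\begin{equation}\label{sup}
\Big(\E\Big\|\sum_kg_kh_k\Big\|_\infty^2\Big)^{1/2}\lesssim\mu^{d/2}.
\end{equation}
Let $\|Tx\|_\infty\ge b\|x\|_p$ on a space of dimension $2n$. We apply \eqref{small} to an $n$-dimensional subspace on which $x_1=\dots=x_n=0$. For $\mu\ge\mu(n)$ the functions $h_k=\sum_{i\in\nabla_\mu}x_i^k\Psi_i$ satisfy the above conditions, by Bessel's inequality. Hence
\[
b\lesssim n^{-\frac1p}\sum_{\mu\ge\mu(n)}2^{-\mu(t-\frac1p)}\mu^{\frac d2}\asymp n^{-t}M^{t+\frac12-\frac1p}(\log n)^{\frac12}.
\]

{\it Step 3. Lower bound for $q=\infty$.} Fix a real $\psi\in C_0^\infty(0,1)$ with $0<\|\psi\|_\infty\le1$. For each of the $D\asymp2^\mu\mu^{d-1}$ dyadic boxes $Q=\prod_j2^{-\nu_j}(m_j,m_j+1)\subset\Omega$ of volume $2^{-\mu}$ put $\psi_Q(x)=\prod_j\psi(2^{\nu_j}x_j-m_j)$. The probabilistic small ball inequality of Bilyk, Neumayer and Ullrich \cite[Theorem 2.1]{BNU} provides $c_1,c_2>0$ such that, for large $\mu$,
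\[
\mathbb P(g\in2K)\le e^{-c_2D},\qquad K:=\Big\{\lambda\in\re^D:\ \Big\|\sum_Q\lambda_Q\psi_Q\Big\|_\infty\le c_1\mu^{d/2}\Big\}.
\]
We pass from this estimate to a subspace by standard tools of convex geometry. Let $\mathcal B$ be the Euclidean unit ball. The dual Sudakov inequality \cite{PT} says that $\rho\mathcal B$ can be covered by $\exp(C\rho^2(\E\|g\|_K)^2)$ translates of $K$. Here $\E\|g\|_K\lesssim1$ by \eqref{sup}. Thus $K'=K+\epsilon\sqrt D\,\mathcal B$ is covered by $e^{C\epsilon^2D}$ translates of $2K$. By Anderson's inequality none of them has larger Gaussian measure than $2K$. For a small fixed $\epsilon>0$ and large $\mu$ we get $\mathbb P(g\in K')\le\frac12$.

The Minkowski functional $N$ of $K'$ therefore satisfies $\E N(g)\ge\frac12$ and $N\le(\epsilon\sqrt D)^{-1}\|\cdot\|_2$. With $m=[\epsilon^2D/16]$, \eqref{gordon} gives $\E\inf N(Gy)\ge\frac14$ and $\E\sup\|Gy\|_2\le2\sqrt D$. So there is an $m$-dimensional space on which
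\[
\|\lambda\|_K\ge N(\lambda)\gtrsim D^{-1/2}\|\lambda\|_2\ge D^{-1/p}\|\lambda\|_p .
\]
For $f=\sum\lambda_Q\psi_Q$ with such $\lambda$, the atomic decomposition theorem \cite[Theorem 2.4]{Vy} yields
\[
\|f|S^t_{p,p}B(\Omega)\|\lesssim2^{\mu(t-\frac1p)}\|\lambda\|_p\lesssim2^{\mu(t-\frac1p)}D^{\frac1p}\mu^{-\frac d2}\|f\|_\infty .
\]
No moment conditions are needed here, because $t>0$ and $p\ge1$. The choice $D\asymp n$ gives the lower bound. \qed

\end{document}
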